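\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}

\title{\textbf{A Short Proof that Plane Graphs Have\\ Drawings with Few Slopes and Segments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Eppstein, Suderman and Wood showed that a $3$-connected plane graph on $n$ vertices can be drawn without crossings using at most $\frac52n$ segments and $2n$ slopes. We give a short proof that needs no connectivity assumption. A single induction draws every plane triangulation with at most $2n-2$ segments. Deleting edges then gives, for every plane graph, a drawing with at most $\frac52n-4$ segments and at most $2n-2$ slopes. All three bounds are best possible.
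\end{abstract}

\section{Introduction}

A straight-line drawing of a graph looks simple when many of its edges continue one another, or at least are parallel. To measure this, consider a \emph{plane drawing}, in which the vertices are distinct points, the edges are line segments, no edge contains a vertex other than its endpoints, and no two edges cross. A \emph{segment} of the drawing is a maximal path whose edges lie on one line. The number of \emph{slopes} is the number of classes of parallel edges. A \emph{plane graph} comes with an embedding and an outerface, and its plane drawings must respect both.

The main theorem of Dujmovi\'c, Eppstein, Suderman and Wood~\cite{DESW} is that every $3$-connected plane graph on $n$ vertices has a plane drawing with at most $\frac52n-3$ segments and at most $2n-2$ slopes.\footnote{The statement in the arXiv version of~\cite{DESW} has $2n-10$ slopes. This comes from a sign slip: the last line of the proof uses $m-n+|S|-4$, whereas the bound established there is $m-n+|S|+4$, which gives $2n-2$. The bound $2n-10$ is false for every $n\geq4$, by an example from the same paper that we recall in Lemma~\ref{lem:lower}.} We give a simpler proof, which also yields the stronger results in Table~\ref{tab:summary}. The two proofs compare as follows.

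\begin{itemize}
\item The proof in~\cite{DESW} starts from Kant's canonical decomposition of a $3$-connected plane graph into vertices and paths~\cite{Kant}. Some steps of the construction save a segment or a slope and others do not. The latter steps are bounded by charging arguments, separately for segments and for slopes, and the outcome is balanced against the number of edges.
\item We draw only triangulations, one vertex at a time, and \emph{every} step saves a segment. So no charging is needed, and slopes are never counted. The only results that we use are that a plane graph on $n\geq3$ vertices extends to a plane triangulation by adding edges, and that a triangulation has $3n-6$ edges.
\end{itemize}

\begin{table}[ht]
\caption{\label{tab:summary}Worst-case number of segments, up to additive constants. The lower bounds are from~\cite{DESW}. In each row our drawings also have at most $2n-2$ slopes, which is optimal.}
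\begin{center}
\begin{tabular}{lccc}
\hline
graph family & lower bound & earlier upper bound & this paper\\\hline
plane triangulations & $2n$ & $7n/3$ \ \cite{DM} & $2n$\\
plane $3$-connected & $2n$ & $5n/2$ \ \cite{DESW} & $5n/2$\\
all plane graphs & $5n/2$ & $8n/3$ \ \cite{DM,KMSS} & $5n/2$\\
\hline
\end{tabular}
\end{center}
\end{table}

Section~\ref{sec:tri} contains the induction for triangulations. Section~\ref{sec:plane} deduces the theorem for all plane graphs, and recalls the examples that show it to be tight.

Several ingredients come from earlier work. We remove vertices in the reverse of a canonical ordering of de~Fraysseix, Pach and Pollack~\cite{dFPP}; the few lines that justify this are included. Placing a vertex of degree two on the extension of an existing edge is an idea from~\cite{DESW}. Durocher and Mondal~\cite{DM} used Schnyder woods to draw triangulations with at most $(7n-10)/3$ segments, and passed to other plane graphs by deleting edges. Kindermann et al.~\cite{KMSS} combined this with the trivial bound of one segment per edge. Our deduction in Section~\ref{sec:plane} is the same.

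The closest relative of our induction was devised for another problem. To draw planar graphs with their vertices on prescribed lines, Dujmovi\'c and Langerman~\cite{DL} place the last vertex of a canonical ordering first, and recursively draw the rest in a thinner horizontal slab. What we add is a choice of the lines during the recursion. The vertices exposed by deleting $v$ receive lines through $v$, and one of them inherits the line of $v$ itself.

\subsection{Definitions}

All graphs are finite and simple. The coordinates of a point $p$ are $X(p)$ and $Y(p)$. The \emph{steepness} of an edge or line through distinct points $p$ and $q$ is $|Y(p)-Y(q)|/|X(p)-X(q)|\in[0,\infty]$.

Two edges form a \emph{straight angle} if they leave a common endpoint in opposite directions. A segment with $t$ edges contains $t-1$ straight angles. Hence in every plane drawing,
\begin{equation}\label{eq:count}
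\#\text{segments}\;=\;\#\text{edges}-\#\text{straight angles}\enspace.
\end{equation}

\section{Plane Triangulations}\label{sec:tri}

\begin{theorem}\label{thm:tri}
Every plane triangulation on $n\geq3$ vertices has a plane drawing with at most $2n-2$ segments.
\end{theorem}

The induction runs over \emph{near-triangulations}, which are plane graphs whose outerface is bounded by a cycle and whose internal faces are triangles. Let $(w_0,w_1,\dots,w_{k+1})$ be the outer cycle in clockwise order. Call the edge $w_0w_{k+1}$ the \emph{base}, and the path $(w_0,w_1,\dots,w_{k+1})$ the \emph{roof}. Let
\[
f_0=(0,0),\ f_1,\ \dots,\ f_k,\ f_{k+1}=(1,0)
\]
be distinct points of the X-axis, listed from left to right. For $1\leq i\leq k$, let $L_i$ be a non-horizontal line through $f_i$. We call $f_i$ the \emph{foot} of $w_i$, and $L_i$ the \emph{guide} of $w_i$.

A guide reserves the direction of an edge that will be drawn later. To record this, when $w_i$ is drawn on $L_i$, we attach to $w_i$ a short piece of $L_i$ pointing upwards, called its \emph{stub}. Stubs are not part of the drawing, and serve only for counting straight angles.

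\begin{lemma}\label{lem:main}
Let $H$ be a near-triangulation on $n\geq3$ vertices, with any choice of base, feet and guides. For every $\epsilon>0$, there is a plane drawing of $H$ with the following properties.
\begin{description}
\item[Invariant 1:] The vertices $w_0$ and $w_{k+1}$ are at their feet. Every other roof vertex is on its guide and above the X-axis. Moreover, $X(w_0)<\dots<X(w_{k+1})$, and every roof edge has steepness less than $\epsilon$.
\item[Invariant 2:] Every roof edge is \emph{shaded}; that is, its endpoints can be named $u$ and $w$ so that some edge $zw$ of steepness less than $\epsilon$, when extended beyond $w$, passes strictly above $u$.
\item[Invariant 3:] The edges and stubs together form at least $n-3$ straight angles.
\end{description}
\end{lemma}

\begin{proof}
Invariant~2 will always be established by the following observation.
\begin{itemize}
\item[($*$)] If Invariant~1 holds and $w_i$ is strictly above the line $w_{i-1}w_{i+1}$, then the edges $w_{i-1}w_i$ and $w_iw_{i+1}$ shade each other.
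\end{itemize}
We use induction on $n$. For $n=3$, put $w_1$ on $L_1$ slightly above the X-axis and apply~($*$). Now let $n\geq4$.

Among the edges $w_aw_b$ with $b-a\geq2$, of which the base is one, choose one with $b-a$ minimum. Let $i=a+1$ and $v=w_i$. No chord of the outer cycle is incident to $v$, since such a chord would cross $w_aw_b$ or contradict minimality. So the neighbours of $v$, in their order around $v$, form a path
\[
P=(p_0,p_1,\dots,p_{q+1}),\qquad p_0=w_{i-1},\quad p_{q+1}=w_{i+1}\enspace,
\]
where $q\geq0$ and $p_1,\dots,p_q$ are internal vertices of $H$. This path is not the base, since $H$ is not a triangle. Thus $H'=H\setminus v$ is a near-triangulation with the same base, and its roof has $P$ in place of $(w_{i-1},v,w_{i+1})$.

The vertices on both roofs keep their feet and guides. Those of $p_1,\dots,p_q$ are chosen below. Once they are fixed, induction gives, for each $\delta\in(0,\epsilon)$, a drawing $D_\delta$ of $H'$ that satisfies the invariants with $\delta$ in place of $\epsilon$. By Invariant~1, $D_\delta$ lies between its base and its roof, within $[0,1]\times[0,\delta]$. Since the guides are not horizontal, \emph{each roof vertex of $D_\delta$ tends to its foot as $\delta\to0$}. We add $v$ to $D_\delta$ for a sufficiently small $\delta$.

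\medskip\noindent\textbf{Case 1.} $q=0$:
Let $zw$ be an edge that shades $p_0p_1$ in $D_\delta$, where $w\in\{p_0,p_1\}$. The line $zw$ has steepness less than $\delta$ and meets $[0,1]\times[0,\delta]$. So for small $\delta$ it crosses $L_i$ in one point, which tends to $f_i$ as $\delta\to0$. Put $v$ at this point.

Now $p_0,v,p_1$ tend to the distinct points $f_{i-1},f_i,f_{i+1}$ of the X-axis. Hence for small $\delta$ we have $X(p_0)<X(v)<X(p_1)$, and both edges at $v$ have steepness less than $\epsilon$. By the definition of shading, $v$ is on the extension of $zw$ beyond $w$, and strictly above the edge $p_0p_1$. The two new edges therefore run above the roof of $D_\delta$, and we have a plane drawing of $H$ that satisfies Invariant~1. All the edges and stubs of $D_\delta$ remain, and $zw$ and $wv$ form a new straight angle.

\medskip\noindent\textbf{Case 2.} $q\geq1$:
This time we place $v$ first. Put it on $L_i$ above the X-axis, so close to $f_i$ that $X(f_{i-1})<X(v)<X(f_{i+1})$ and the lines $f_{i-1}v$ and $f_{i+1}v$ have steepness less than $\epsilon$. Give $p_1$ the foot $f_i$, and give $p_2,\dots,p_q$ distinct feet strictly between $f_i$ and $f_{i+1}$, from left to right. For $1\leq j\leq q$, let the guide of $p_j$ be the line through its foot and $v$. In particular, the guide of $p_1$ is $L_i$. None of these choices depends on $\delta$.

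As $\delta\to0$, the edges $p_0v,\dots,p_{q+1}v$ tend to non-horizontal line segments that join $v$ to distinct points of the X-axis, in left-to-right order. So for small $\delta$ we have $Y(v)>\delta$, these edges leave $v$ in distinct directions and in the correct order, and each has steepness greater than $\delta$. Each edge $p_jv$ thus rises from $p_j$ more steeply than any roof edge of $D_\delta$, and so lies strictly above the roof except at $p_j$. Hence we have a plane drawing of $H$, in which $v$ is strictly above the line $p_0p_{q+1}$. By the choice of $v$, Invariant~1 holds for small $\delta$.

For $1\leq j\leq q$, the stub of $p_j$ is replaced by the edge $p_jv$, which has the same direction. So no straight angle is lost. The edge $p_1v$ and the stub of $v$ both lie on $L_i$, and form a new straight angle.

\medskip
In both cases we gain a straight angle, which gives Invariant~3. The two new roof edges are shaded by~($*$), and the other roof edges are shaded as in $D_\delta$. This gives Invariant~2.
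\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Apply Lemma~\ref{lem:main}, where now $k=1$. There is just one stub, and it is in at most one straight angle. So the edges alone form at least $n-4$ straight angles. By~\eqref{eq:count}, there are at most $(3n-6)-(n-4)=2n-2$ segments.
\end{proof}

\section{General Plane Graphs}\label{sec:plane}

The theorem of Dujmovi\'c et al.~\cite{DESW} is implied by the $3$-connected case of the next result.

\begin{theorem}\label{thm:plane}
Every plane graph $G$ on $n\geq3$ vertices has a plane drawing with at most $\frac52n-4$ segments and at most $2n-2$ slopes.
\end{theorem}

\begin{proof}
Say $G$ has $m$ edges. Add $3n-6-m$ edges to obtain a plane triangulation. By Theorem~\ref{thm:tri}, this has a plane drawing with at most $2n-2$ segments, and hence at most $2n-2$ slopes. Now delete the added edges. Each deletion creates no slope, and increases the number of segments by at most one. So the number $s$ of segments in the resulting drawing of $G$ satisfies
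\[
s\;\leq\;(2n-2)+(3n-6-m)\;=\;5n-8-m\enspace.
\]
Also $s\leq m$. Adding the two inequalities gives $2s\leq5n-8$.
\end{proof}

Neither theorem can be improved, even in the additive constant. The examples and the argument are due to Dujmovi\'c et al.~\cite{DESW}, and are included for completeness.

\begin{lemma}[\cite{DESW}]\label{lem:lower}
For each $n\geq4$, some $n$-vertex plane triangulation needs $2n-2$ slopes, and hence $2n-2$ segments, in every plane drawing. For each even $n\geq4$, some $n$-vertex plane graph needs $\frac52n-4$ segments in every plane drawing.
\end{lemma}

\begin{proof}
Join both ends of an edge $v_1v_2$ to every vertex of a path $(v_3,\dots,v_n)$, and take $v_1v_2v_n$ as the outerface. In a plane drawing, the slopes of the three outer edges cut the circle of slopes $\mathbb{R}/\pi\mathbb{Z}$ into three open arcs, one for each corner of the outer triangle. The internal edges at a corner have distinct slopes, all in the arc of that corner. So there are at least $3+2(n-3)+1=2n-2$ slopes.

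For even $n$, delete the $\frac12(n-4)$ edges $v_{2j}v_{2j+1}$ with $2\leq j<\frac n2$. This leaves $\frac52n-4$ edges. In a plane drawing there is no straight angle at $v_1$ or $v_2$, which are corners of the outer triangle. There is none at any other vertex, because its neighbours are pairwise adjacent. The claim follows from~\eqref{eq:count}.
\end{proof}

Dujmovi\'c et al.~\cite{DESW} asked for the least $c$ such that $cn+\mathcal{O}(1)$ segments suffice for all plane graphs, or for all planar graphs. By Theorem~\ref{thm:plane} and Lemma~\ref{lem:lower}, the answer for plane graphs is $\frac52$. However, the extremal example is not $3$-connected, and relies on its embedding. In each of the following two settings, we know only that the constant lies between $2$ and $\frac52$.

\begin{open}
Do $2n+\mathcal{O}(1)$ segments suffice for every $3$-connected plane graph on $n$ vertices? Do they suffice for every planar graph, if the embedding may be chosen freely?
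\end{open}

\end{document}
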